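# An elementary proof of Duncan's theorem on the Rudvalis vertex operator algebra of rank −28

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan constructed a self-dual enhanced vertex operator algebra of rank −28 whose automorphism group is a four-fold cover of the Rudvalis group. His proof shows that this group is finite and then applies a theorem on finite linear groups containing $2.Ru$. We replace both steps by linear algebra. A moment calculation shows that every invertible linear map preserving Duncan's quartic is unitary and permutes the minimal vectors of the Conway–Wales lattice.

## 1. Introduction

### 1.1 The lattice

Let $V=\mathbb C^{28}$, with the standard Hermitian form $(\cdot,\cdot)$, linear in the first argument. Write $|x|^2=(x,x)$. Let $\Lambda\subset V$ be the Conway–Wales lattice over $\mathbb Z[i]$. It is generated by the set $M$ of its minimal vectors, those with $|\lambda|^2=4$. Let $X\subset M$ contain one vector from each quadruple $\{\pm\lambda,\pm i\lambda\}$.

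We use the following classical facts [CW, C, A]. Höhn [Hö, Theorems 1.1 and 1.2] gives a recent construction of the lattice, its minimal vectors and its group.

* **(C1)** $|X|=4060$, and distinct $\lambda,\mu\in X$ satisfy $(\lambda,\mu)\in\{0,\pm1,\pm i\}$.
* **(C2)** Each element of $X$ is orthogonal to exactly $1755$ others. It therefore has unit inner product with $2304$ others.
* **(C3)** The group $G$ of unitary maps preserving $\Lambda$ is the central product of the scalar group $\langle i\rangle$ with the perfect double cover $2.Ru$. It is irreducible on $V$.

### 1.2 The vertex operator algebra

We follow the conventions of [D2]. Let $a_1,\dots,a_{28}$ be an orthonormal basis of $V$, with dual basis $a_1^*,\dots,a_{28}^*$. Put
$$U=\mathbb C\big[a_k(-r),\,a_k^*(-r): 1\le k\le28,\ r=\tfrac12,\tfrac32,\dots\big].$$
Giving $a_k(-r)$ and $a_k^*(-r)$ weight $r$ defines a grading $U=\bigoplus U_n$, with $U_{1/2}=V\oplus V^*$. The variables act on $U$ by multiplication, and for $r>0$ we set
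$$a_k^*(r)=i\,\frac{\partial}{\partial a_k(-r)},\qquad a_k(r)=-i\,\frac{\partial}{\partial a^*_k(-r)}.$$
Define $u(r)$ for $u\in V\oplus V^*$ by linearity.

This is the standard Weyl, or $\beta\gamma$, system [We, K]. The fields $\sum_r u(r)z^{-r-1/2}$ generate a vertex operator algebra (VOA) structure on $U$. It has vacuum $\mathbf 1=1$, the grading above, rank (central charge) $-28$, and Virasoro element
$$\omega=\frac i2\sum_k\Big(a_k(-\tfrac12)a_k^*(-\tfrac32)-a_k^*(-\tfrac12)a_k(-\tfrac32)\Big).$$
Its translation operator $T$ is the derivation $u(-r)\mapsto(r+\frac12)u(-r-1)$.

Writing $\lambda^*=(\cdot,\lambda)\in V^*$, define, as in [D2, §§4 and 5.1],
$$j=\sum_k a_k(-\tfrac12)a_k^*(-\tfrac12),\qquad \delta^+=\sum_{\lambda\in M}\lambda(-\tfrac12)^4,\qquad \delta^-=\sum_{\lambda\in M}\lambda^*(-\tfrac12)^4,$$
and $\delta=\delta^++\delta^-$. Put $L(n)=\omega_{(n+1)}$ and $J(n)=j_{(n)}$.

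Let $R$ be the smallest subspace that contains $\omega,j,\delta$ and is closed under $T$ and the products $u_{(n)}v$ for $n\ge0$. Call $\omega'\in R$ *admissible* if it satisfies the two conditions of [D2, §2]:

* **(E1)** $\omega'$ is a Virasoro element making the vertex algebra $U$ a VOA.
* **(E2)** If $u\in R$ and $\omega'_{(1)}u=u$, then $\omega'_{(n)}u=0$ for all $n\ge2$.

**Theorem 1** (Duncan [D2, Theorem 5.6]). *The pair $(U,\{\omega,j,\delta\})$ is a self-dual enhanced $U(1)$-VOA of rank $-28$, with automorphism group $\langle i\rangle\circ2.Ru$. In detail:*

**(a)** *Up to isomorphism, $U$ is the only irreducible $U$-module with grading bounded below.*

**(b)** *The operator $J(0)$ is semisimple, and*
$$[L(m),J(n)]=-nJ(m+n),\qquad [J(m),J(n)]=28m\,\delta_{m+n,0}.$$
*The only elements of $R$ whose modes satisfy these relations in place of the $J(n)$ are $\pm j$.*

**(c)** *The vector $\omega$ is the unique admissible vector in $U_2$, and even in $\bigoplus_{n<3}U_n$.*

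**(d)** *The group of vertex algebra automorphisms of $U$ fixing $\omega$, $j$ and $\delta$ is $G$.*

The definition in [D2] asks for a unique admissible vector without mentioning weights. It has to be read relative to the grading, as in (c), because $\omega+T\delta^+$ is also admissible. We prove this in §6. Thus unrestricted uniqueness is false, and the bound in (c) is best possible.

### 1.3 Previous work and what is new

The substance of Theorem 1 is (d). It reduces at once to finding the stabilizer of $\delta$ in $GL(V)$. The group $G$ is known beforehand, both here and in [D2]. The difficulty is to show that a linear map fixing $\delta$ must preserve the Hermitian form and the lattice.

The only earlier proof I know is Duncan's. It has two stages, taken from the companion paper [D1] and summarized in [D3, §11].

1. The stabilizer is finite, by an argument with algebraic groups and their Lie algebras ([D2, Proposition 5.5], following [D1, Proposition 5.10]).
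2. A result on finite overgroups of $2.Ru$ leaves only scalars as additional symmetries [D1, Proposition 5.12]. This adapts an argument of Nebe, Rains and Sloane [NRS].

We replace both stages by direct proofs of the following two statements.

**Theorem 2.** *If $x\in V$ satisfies $|x|^2=4$, and $(x,\mu)^2$ is real for every $\mu\in X$, then $x\in M$.*

**Theorem 3.** *The stabilizer in $GL(V)$ of the quartic form $F(x)=\sum_{\mu\in X}(x,\mu)^4$ is $G$.*

Theorem 2 and the deduction of Theorem 3 from it appear to be new. The proofs use only (C1), (C2) and the Cauchy–Schwarz inequality. They need no Lie theory, no characters, no structure theory of finite groups and no computer. Theorem 3 is also slightly stronger than (d), since it uses only the half $\delta^-$ of $\delta$.

The two lemmas of §2 are known, and we include their short proofs. The first is the equality case of Welch's bound [W]. It says that $X$ is a projective 2-design (see Hoggar [Ho]). The second is the equality case of the absolute bound of Delsarte, Goethals and Seidel [DGS].

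## 2. Two lemmas

Sums over $\mu$ run over $X$. We regard the symmetric power $S^kV$ as a subspace of $V^{\otimes k}$, so that $(x^{\otimes k},y^{\otimes k})=(x,y)^k$. For $k=1,2,3$ its dimension is $28$, $406$, $4060$ respectively.

**Lemma 4.** *For all $x,y,z,w\in V$,*
$$\sum_\mu(x,\mu)(\mu,y)=580\,(x,y),\tag{1}$$
$$\sum_\mu(x,\mu)(y,\mu)(\mu,z)(\mu,w)=80\big[(x,z)(y,w)+(x,w)(y,z)\big].\tag{2}$$
*In particular,*
$$\sum_\mu|(x,\mu)|^2|(y,\mu)|^2=80\big(|x|^2|y|^2+|(x,y)|^2\big).\tag{3}$$

*Proof.* Consider the Hermitian operator $A_kv=\sum_\mu(v,\mu^{\otimes k})\mu^{\otimes k}$ on $S^kV$. By (C1) and (C2),
$$\operatorname{tr}A_k=4060\cdot4^k,\qquad \operatorname{tr}A_k^2=\sum_{\lambda,\mu\in X}|(\lambda,\mu)|^{2k}=4060\,(16^k+2304).$$
For $k=1$ these traces are $28\cdot580$ and $28\cdot580^2$. For $k=2$ they are $406\cdot160$ and $406\cdot160^2$. Hence $(A_1-580I)^2$ and $(A_2-160I)^2$ have trace zero, so $A_1=580I$ and $A_2=160I$. These equalities are (1) and (2). ∎

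**Lemma 5.** *The tensors $\mu^{\otimes3}$, $\mu\in X$, form a basis of $S^3V$.*

*Proof.* A fourth root of unity $u$ satisfies $u^3=\bar u$, and $4^3=4+60$. So (C1) gives
$$(\mu,\lambda)^3=(\lambda,\mu)+60\,\delta_{\lambda,\mu}\qquad(\lambda,\mu\in X).\tag{4}$$
The Gram matrix of the $4060$ tensors is therefore a positive semidefinite matrix plus $60I$. Thus they are linearly independent, and their number is $\dim S^3V$. ∎

## 3. Proof of Theorem 2

Let $x$ be as in the theorem, and put $s_\mu=|(x,\mu)|^2\in[0,16]$. We will show that some $s_\lambda$ equals $16$. By (1) and (3),
$$\sum_\mu s_\mu=2320,\qquad \sum_\mu s_\mu^2=2560.\tag{5}$$

**Step 1: for every $y\in V$,**
$$\sum_\mu s_\mu(s_\mu-1)\,|(y,\mu)|^2=240\,|(x,y)|^2.\tag{6}$$

Put $c_\mu=(s_\mu-1)(\mu,x)$ and let $\lambda\in X$. By (2) and (1),
$$\sum_\mu c_\mu(\lambda,\mu)=640(\lambda,x)-580(\lambda,x)=60(\lambda,x).$$
Using (4), and then the hypothesis $(\lambda,x)^2=(x,\lambda)^2$, we get
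$$\sum_\mu c_\mu(\mu,\lambda)^3=60(\lambda,x)+60c_\lambda=60s_\lambda(\lambda,x)=60(x,\lambda)^3.$$
By Lemma 5 it follows that
$$\sum_\mu c_\mu\,\mu^{\otimes3}=60\,x^{\otimes3}.$$

Take the inner product with $y\otimes z\otimes z$, where $z\in X$. The squares $(\mu,z)^2$ and $(x,z)^2$ are real, so we may replace them by their conjugates:
$$\sum_\mu c_\mu(\mu,y)(z,\mu)^2=60\,(x,y)(z,x)^2.$$
Both sides are linear functions of $z\otimes z$. These tensors, for $z\in X$, span $S^2V$, because $A_2$ is invertible. We may therefore replace $z\otimes z$ by $\frac12(x\otimes y+y\otimes x)$. This gives
$$\sum_\mu c_\mu(\mu,y)(x,\mu)(y,\mu)=60\,(x,y)(x,x)(y,x),$$
which is (6).

**Step 2: some $s_\lambda$ exceeds $7/2$.**

Taking $y=x$ in (6) gives $\sum_\mu s_\mu^3=2560+3840=6400$. Together with (5), this yields
$$\sum_\mu(2s_\mu-1)^2(2s_\mu-7)=8\cdot6400-36\cdot2560+30\cdot2320-7\cdot4060=220.$$
Some term on the left is therefore positive. Fix $\lambda\in X$ with $t:=s_\lambda>7/2$.

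**Step 3: $t=16$.**

Taking $y=\lambda$ in (3) and (6) gives
$$\sum_\mu s_\mu|(\lambda,\mu)|^2=1280+80t,\qquad \sum_\mu s_\mu^2|(\lambda,\mu)|^2=1280+320t.$$
Subtract these from the two equations (5). The factor $1-|(\lambda,\mu)|^2$ equals $1$ if $\mu\perp\lambda$, equals $-15$ if $\mu=\lambda$, and vanishes otherwise. Hence
$$\sum_{\mu\perp\lambda}s_\mu=1040-65t=65(16-t),$$
$$\sum_{\mu\perp\lambda}s_\mu^2=1280-320t+15t^2=5(16-t)(16-3t).$$
These sums have $1755$ terms, so the Cauchy–Schwarz inequality gives
$$65^2(16-t)^2\le1755\cdot5\,(16-t)(16-3t).$$
If $t<16$, division by $325(16-t)$ gives $13(16-t)\le27(16-3t)$. This says $t\le56/17<7/2$, contrary to Step 2.

Thus $t=16$, that is, $|(x,\lambda)|=|x||\lambda|$. So $x=c\lambda$ with $|c|=1$. Since $(x,\lambda)^2=16c^2$ is real, $c\in\{\pm1,\pm i\}$. Hence $x\in M$. ∎

## 4. Proof of Theorem 3

The group $G$ preserves $F=\frac14\sum_{\lambda\in M}(\cdot,\lambda)^4$.

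Conversely, suppose that $g\in GL(V)$ preserves $F$. Then it preserves the symmetric function
$$B(x,y)=\sum_\mu(x,\mu)^2(y,\mu)^2,$$
since $6B(x,y)$ is the coefficient of $t^2$ in $F(x+ty)$. For $\lambda\in X$ we have $(\lambda,\mu)^2=(\mu,\lambda)^2$ by (C1), so (2) gives
$$B(v,\lambda)=160\,(v,\lambda)^2\qquad(v\in V,\ \lambda\in X).\tag{7}$$

Fix $\lambda\in X$. Put $x=g\lambda$ and $y=(g^{-1})^\dagger\lambda$, where $\dagger$ denotes the Hermitian adjoint. Then $(x,y)=4$. For $\mu\in X$, apply (7) to both sides of $B(g\lambda,\mu)=B(g^{-1}\mu,\lambda)$ to obtain
$$(x,\mu)^2=(g^{-1}\mu,\lambda)^2=(\mu,y)^2.\tag{8}$$

In particular, $|(x,\mu)|=|(y,\mu)|$ for every $\mu$. By (1), $|x|=|y|$. Comparing (3) for the pair $x,y$ with (3) for the pair $x,x$ now gives $|x|^4+16=2|x|^4$. Therefore
$$|x|^2=|y|^2=(x,y)=4,$$
and so $x=y$.

Equation (8) now says that $(x,\mu)^2$ is real for all $\mu\in X$. By Theorem 2, $g\lambda=x\in M$. As $\lambda$ was arbitrary, $g$ permutes the finite set $M$, and hence preserves $\Lambda$. The equality $x=y$ also says that $g$ and $(g^{-1})^\dagger$ agree on the spanning set $X$. So $g$ is unitary, and $g\in G$. ∎

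## 5. Proof of Theorem 1

The proof of (a), and the reduction of (d) to $GL(V)$, are the usual free-field arguments, also used in [D2].

**(a)** Any nonzero polynomial can be differentiated to a nonzero constant, and $\mathbf 1$ generates $U$. So $U$ is irreducible.

Let $N$ be an irreducible module with grading bounded below. The operators $u(r)$ with $r>0$ lower weights, so some nonzero $w\in N$ is killed by all of them. By the commutation relations, the map $U\to N$, $p\mapsto pw$, commutes with every $u(r)$. Since these fields generate $U$, it is a module homomorphism. It is nonzero, and both modules are irreducible, so it is an isomorphism.

**(d)** The definitions give
$$J(m)=\sum_k\sum_{r+s=m}{:}a_k(r)a_k^*(s){:},\qquad L(m)=\frac i2\sum_k\sum_{r+s=m}(r-s)\,{:}a_k(r)a_k^*(s){:},\tag{9}$$
where normal ordering places derivatives on the right. Thus $J(0)$ multiplies a monomial with $p$ unstarred and $q$ starred factors by $i(p-q)$.

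An automorphism fixing $\omega$ and $j$ commutes with $L(0)$ and $J(0)$. It therefore preserves both summands of $U_{1/2}=V\oplus V^*$. It also preserves their pairing $\xi_{(0)}v=i\xi(v)\mathbf 1$. So it acts as some $g\in GL(V)$ on $V$, and as $\xi\mapsto\xi\circ g^{-1}$ on $V^*$. It is determined by $g$, because $U_{1/2}$ generates $U$.

Conversely, each $g\in GL(V)$ acts on $U$ by this substitution of variables. The substitution preserves the commutation relations, so it is a vertex algebra automorphism. It fixes $\omega$ and $j$, because it fixes $\sum_k a_k\otimes a_k^*$.

Every $g\in G$ fixes $\delta$. If $g\in GL(V)$ fixes $\delta$, then it fixes the component $\delta^-\in S^4V^*$, which is the polynomial $4F$. Theorem 3 gives $g\in G$.

**(b)** We have just seen that $J(0)$ is diagonal on monomials. From (9),
$$J(0)j=0,\qquad J(1)j=28\cdot\mathbf 1,\qquad L(1)j=0.$$
All higher modes kill $j$ for reasons of weight. The two relations in (b) now follow from the commutator formula
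$$[u_{(m)},v_{(n)}]=\sum_{k\ge0}\binom mk(u_{(k)}v)_{(m+n-k)}.$$

The generators of $R$ are homogeneous, have integer weight and are fixed by $G$. So $R=\bigoplus_{n\in\mathbb Z_{\ge0}}R_n$ is graded, and $G$ fixes it pointwise. Now
$$U_1=S^2V\oplus(V\otimes V^*)\oplus S^2V^*.$$
The scalar $i\in G$ acts as $-1$ on the outer summands. By Schur's lemma, the $G$-fixed part of the middle summand is $\mathbb Cj$. Hence
$$R_1=\mathbb Cj.\tag{10}$$

Suppose the modes $J'(n)$ of $j'\in R$ satisfy the relations in (b). The first relation shows that $j'=J'(-1)\mathbf 1$ has weight $1$, so $j'=cj$. The second gives $c^2=1$.

**(c)** The vector $\omega$ is admissible, by (10) and the equalities $L(n)j=0$ for $n\ge1$.

For uniqueness we use two observations. First, $\ker T=\mathbb C\mathbf 1$. Indeed, suppose that a variable $u(-r)$ occurs in $p$, with $r$ as large as possible. Then the coefficient of $u(-r-1)$ in $Tp$ is $(r+\frac12)\,\partial p/\partial u(-r)\ne0$.

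Second, skew-symmetry gives, for $d\in U_2$,
$$d_{(0)}\omega=\sum_{k\ge0}\frac{(-1)^{k+1}}{k!}\,T^kL(k-1)d=T\big(d-\tfrac12TL(1)d\big).\tag{11}$$
Here the term with $k=3$ vanishes because $L(2)d\in\mathbb C\mathbf 1$.

Now let $\omega'\in\bigoplus_{n<3}U_n$ be admissible. By (10),
$$\omega'=\omega+d+bj+c\mathbf 1\qquad\text{with } d\in R_2,\ b,c\in\mathbb C.$$
By (E1), $\omega'_{(0)}=T=\omega_{(0)}$, so $d_{(0)}+bJ(0)=0$. The first operator raises weight and the second preserves it. Hence $b=0$ and $d_{(0)}=0$. By the two observations and (10),
$$d=\tfrac12TL(1)d=\alpha Tj\qquad\text{for some }\alpha\in\mathbb C.$$

Since $(Tj)_{(n)}=-nJ(n-1)$, we have $\omega'_{(1)}j=j$ and $\omega'_{(2)}j=-56\alpha\mathbf 1$. So (E2) forces $\alpha=0$. Finally, the Virasoro identity $\omega'_{(1)}\omega'=2\omega'$ forces $c=0$. Thus $\omega'=\omega$. ∎

## 6. The weight bound in (c) is necessary

This section is not used in the proof. It justifies the comment following Theorem 1.

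Since $J(0)\delta=4i(\delta^+-\delta^-)$, the vector $\delta^+$ lies in $R$. Its zero mode $D=\delta^+_{(0)}$ is a derivation of the vertex algebra $U$, and it preserves $R$.

Each term of $D$ is a product of four unstarred operators $a_k(r)$ whose indices $r$ sum to $-1$. At least one of these indices is positive. So $D$ strictly lowers the degree in the starred variables, and is locally nilpotent. Consequently $e^D$ is a vertex algebra automorphism with $e^DR=R$, and $e^D\omega$ is admissible.

The vector $L(1)\delta^+$ lies in $R_1=\mathbb Cj$ and in the $4i$-eigenspace of $J(0)$, so it is zero. By (11), $D\omega=T\delta^+$. This contains no starred variable, so $D^2\omega=0$. Thus
$$e^D\omega=\omega+T\delta^+.$$

Finally, $F(\lambda)=2560$ for $\lambda\in X$, so $\delta^-\ne0$. The coefficients of $\delta^+$ are the complex conjugates of those of $\delta^-$, so $\delta^+\ne0$ too. Hence $T\delta^+$ is a nonzero vector of weight $3$, and $\omega+T\delta^+$ is a second admissible vector.
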